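\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\penc}[1]{\langle#1\rangle}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\lcpinf}{\mathsf{lcp}^{\infty}}
\newcommand{\LCPinf}{\mathsf{LCP}^{\infty}}
\newcommand{\Lstr}{\mathsf{L}}
\newcommand{\Fstr}{\mathsf{F}}
\newcommand{\SUR}{\mathsf{R}^{-1}}
\newcommand{\nx}{\mathsf{nx}}
\newcommand{\pv}{\mathsf{pv}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\ctx}{\mathsf{ctx}}
\newcommand{\en}{\mathsf{end}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\slot}{\mathsf{slot}}
\newcommand{\dep}{\mathsf{dep}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}

\title{Constructing the Parameterized Burrows--Wheeler Transform\\ in $O(n\lg\sigma/\sqrt{\lg n})$ Time and Compact Space}
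\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings over static symbols and parameter symbols \emph{p-match} if a one-to-one renaming of the parameter symbols turns one into the other.
The parameterized Burrows--Wheeler transform (pBWT) of Ganguly et al.\ [SODA 2017] indexes a text of length $n$ over $\sigma$ symbols for p-matching in $O(n\lg\sigma)$ bits.
The fastest known construction within this space, due to Iseri et al., is online and takes $O(n\frac{\lg\sigma_p\lg n}{\lg\lg n})$ time for $\sigma_p$ parameter symbols.
We give a deterministic offline construction that takes $O(n\lg\sigma/\sqrt{\lg n})$ time and $O(n\lg\sigma)$ bits for every alphabet size.
This is $o(n)$ whenever $\lg\sigma=o(\sqrt{\lg n})$, and there it equals the bound of Kempa and Kociumaka for the ordinary BWT.
When $\lg\sigma=\omega(\sqrt{\lg n})$ the ordinary BWT can be built in linear time, but we show that any improvement of our bound would improve on the Chan--P\u{a}tra\c{s}cu algorithm for counting inversions.
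Within the same bounds we build an index that counts and locates p-matches and answers parameterized longest common extension queries in constant time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let the alphabet be split into a set $\Sigma_s$ of \emph{static symbols} (\emph{s-symbols}) and a set $\Sigma_p$ of \emph{parameter symbols} (\emph{p-symbols}).
Strings over it are called \emph{p-strings}, and two of them \emph{p-match} if some permutation of $\Sigma_p$ maps one to the other.
Baker~\cite{Baker} introduced this relation to find duplicated program code in which variables have been renamed.

An index for p-matching stores a text $T$ of length $n$ so that the substrings that p-match a pattern can be found quickly.
The parameterized suffix tree~\cite{Baker} is such an index.
Over $\sigma$ symbols it can be built in $O(n\lg\sigma)$ time~\cite{Kosaraju} or in randomized $O(n)$ time~\cite{CH}, and the parameterized suffix array can be built directly in $O(n\sigma_p)$ time~\cite{Fujisato}, where $\sigma_p$ counts the distinct p-symbols of $T$.
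These structures occupy $\Theta(n\lg n)$ bits.
The pBWT of Ganguly et al.~\cite{GST17}, later simplified~\cite{KimCho} and extended to a full suffix tree~\cite{GST22}, occupies $O(n\lg\sigma)$ bits, which is called \emph{compact} space.

Ganguly et al.\ asked how to construct the pBWT in compact space.
Hashimoto et al.~\cite{Hashimoto} built some of its components in $O(n\frac{\sigma_p\lg n}{\lg\lg n})$ time, and Iseri et al.~\cite{Iseri} built a complete index in $O(n\frac{\lg\sigma_p\lg n}{\lg\lg n})$ time. Both algorithms are online.
Much more is known for the ordinary BWT.
It can be built in compact space in $O(n)$ time~\cite{Belazzougui,MNN}, and in $O(n\lg\sigma/\sqrt{\lg n})$ time when $\lg\sigma\le\sqrt{\lg n}$~\cite{KK19}; see~\cite{KK26} for the current state of compact indexes for exact matching.
We know of no construction of the pBWT that takes $o(n)$ time, or $O(n)$ time and compact space.

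In this paper we reach the $O(n\lg\sigma/\sqrt{\lg n})$ bound for the pBWT.
We work under the following assumptions.
\begin{itemize}
\item The machine is a word RAM with $\Theta(\lg n)$-bit words, and all algorithms are deterministic.
\item The alphabet is $[0..\sigma-1]$ with $2\le\sigma\le n$, and a threshold separates s-symbols from p-symbols.
\item The text and all arrays of length $n$ are \emph{packed}, with $O(\lg\sigma)$ bits per entry.
\end{itemize}
A \emph{p-LCE query} gives two positions of $T$ and asks for the largest length at which the substrings starting there p-match.
The arrays $\Fstr$, $\Lstr$ and $\LCPinf$ that form the pBWT are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{theo:main}
The arrays $\Fstr$, $\Lstr$ and $\LCPinf$ of a p-string of length $n$ can be computed in $O(n\lg\sigma/\sqrt{\lg n})$ time and $O(n\lg\sigma)$ bits of space.
Within the same bounds one can build an index that counts the p-matches of a pattern of length $m$ in $O(m\lg\sigma)$ time, locates all $\occ$ of them in $O(m\lg\sigma+\occ\lg n)$ time, and answers p-LCE queries in $O(1)$ time.
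\end{theorem}

Unlike the algorithms of~\cite{Hashimoto,Iseri}, ours needs the whole text in advance.
The fastest p-LCE queries previously available in compact space, through the suffix tree of~\cite{GST22}, take $O(\log_\sigma^{\delta}n)$ time for a constant $\delta>0$.

The ordinary BWT is the case $\Sigma_p=\emptyset$. Hence for constant $\sigma$, by~\cite{KK19}, a faster construction would count the inversions of a permutation of length $m$ in $o(m\sqrt{\lg m})$ time, improving on Chan and P\u{a}tra\c{s}cu~\cite{CP}.
For large alphabets, where the ordinary BWT takes linear time, we show that the pBWT still meets this obstacle.

\begin{theorem}\label{theo:inv}
For $3\le\sigma\le m$, counting the inversions of a permutation of length $m$ reduces in $O(n)$ time to computing $\Lstr$ for one p-string of length $n=\Theta(m\log_\sigma m)$ over $\sigma$ symbols.
Thus, if $\lg\sigma=\omega(\sqrt{\lg n})$, computing $\Lstr$ in $o(n\lg\sigma/\sqrt{\lg n})$ time would count inversions in $o(m\sqrt{\lg m})$ time.
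\end{theorem}

We follow the plan of Kempa and Kociumaka~\cite{KK19}: sample about one position in $\tau=\Theta(\log_\sigma n)$ consistently, sort the sampled suffixes, and derive the order of the others.
Each of the three steps needs a new argument for p-strings.
First, their synchronizing sets are decided by windows of length $O(\tau)$.
In a random p-string with $\sigma\gg\tau^2$, almost all such windows consist of distinct symbols and so p-match each other.
We decide by \emph{contexts} of variable length instead. They can be polynomially long, yet there are few of them, and a finite automaton computes them.
Second, the sampled suffixes are not the suffixes of a shorter string, so we sort them by incremental trie construction.
Third, prepending a symbol reorders p-suffixes in a way that depends on their common prefixes.
We show that this reordering can be done by $\lg\sigma$ sequential passes with one stack, which allows word packing.

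\section{Preliminaries}\label{sec:prelim}
\subsection{Basic notations and tools}

We write $[i..j)$ for $[i..j-1]$, and $w[i..j]$, $w[i..j)$, $w[..j]$ and $w[i..]$ for substrings of $w$, with positions counted from $1$.
We round $\sigma$ up to a power of two, assume that $n$ is large, and put
\[ N=n\lg\sigma/\lg n. \]
Our budget is $O(N\sqrt{\lg n})$ time and $O(N)$ words. Note that $\sigma=O(N)$.

We describe packed computations as Turing machines and use the classical speed-up by tabulation~\cite{HPV}.

\begin{lemma}\label{lem:tm}
Fix a multitape Turing machine. After $O(\sqrt n)$ preprocessing time, a run of $t$ steps on $s$ cells, with packed input and output, can be simulated in $O(1+(t+s)/\lg n)$ time and $O(1+s/\lg n)$ words.
\end{lemma}
\begin{proof}
Cut the tapes into blocks of $\gamma\lg n$ cells.
The next $\gamma\lg n$ steps depend only on the state, the head offsets and three blocks around each head. For a small constant $\gamma$ we tabulate their effect.
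\end{proof}

Such a machine sorts $m$ records of $\beta$ bits stably in $O(m\beta\lg m)$ steps by mergesort. We also use the following known results.
\begin{itemize}
\item A packed bit vector of length $s$ can be equipped with constant-time $\rank$ and $\select$ in $O(1+s/\lg n)$ time, given $o(N)$ shared preprocessing. The wavelet tree of a packed string of length $n$ with $O(\lg\sigma)$-bit symbols can be built in $O(N\sqrt{\lg n})$ time and $O(N)$ words~\cite{BGKS,MNV}; see also~\cite[Section~2.3]{KK19}.
\item Insertions and predecessor searches on at most $n$ one-word keys take $O(\sqrt{\lg n})$ time in linear space~\cite{AT}.
\item Leaf additions and level ancestor queries in a tree take constant time in linear space~\cite{AH}.
\item Range minimum queries take constant time after linear preprocessing~\cite{BF}. Union-find on intervals takes linear total time~\cite{GT}.
\end{itemize}
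The next lemma is a weak form of dynamic weighted ancestors~\cite{KL}; we include its short proof.

\begin{lemma}\label{lem:wa}
Suppose a tree grows by leaf additions to $m=O(n)$ nodes, and every node has a one-word weight larger than that of its parent.
A query $(v,t)$ asks for the lowest ancestor of $v$, possibly $v$, of weight less than $t$.
The additions and $O(m)$ queries take $O(m\sqrt{\lg n})$ time and $O(m)$ words.
\end{lemma}
\begin{proof}
Unless the answer is $v$ or its parent, a binary search with level ancestors finds, in $O(\lg\lg n)$ time, the $j$ such that its distance from $v$ is in $(2^j,2^{j+1}]$.
If $2^j\le\lg^2n$, a second binary search finishes.
Otherwise let $u$ be the ancestor at distance in $[2^{j-1},2^j)$ whose depth is divisible by $2^{j-1}$.
When $(u,j)$ first arises, we build a predecessor structure on the weights of every $\lceil\lg^2n\rceil$-th ancestor of $u$ up to distance $2^{j+1}$.
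It leaves $O(\lg^2n)$ consecutive candidates for binary search.
For fixed $j$, the nodes $u$ that arise start disjoint downward paths of $2^{j-1}$ nodes. So all the structures together hold $O(m/\lg n)$ keys.
\end{proof}

\subsection{Parameterized strings}

Our notation follows~\cite{Iseri}.
The \emph{p-encoding} $\penc{w}$ keeps the s-symbols of $w$. It replaces each p-symbol by the distance to its previous occurrence in $w$, or by $\infty$ if there is none.
Two strings p-match exactly when their p-encodings are equal, and $\penc{w}$ determines the p-encoding of every substring of $w$.
In comparisons, s-symbols precede integers, which precede $\infty$.
Let $|w|_p$ be the number of distinct p-symbols of $w$, which is the number of $\infty$'s in $\penc{w}$.

The text $T$ ends with the smallest s-symbol $\$$, which occurs nowhere else.
We write $i\prec j$ if $\penc{T[i..]}<\penc{T[j..]}$, and $\SUR(r)$ for the position of rank $r$ in this order.
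Let $\lcp(i,j)$ be the length of the longest common prefix of these two encodings, and $\lcpinf(i,j)$ the number of $\infty$'s in it.
A p-LCE query asks for $\lcp(i,j)$.
In any sorted list of positions, both values are range minima of the values between neighbors.

If $T[i]$ is a p-symbol, let $\nx(i)$ and $\pv(i)$ be its next and previous occurrence, or $n+1$ and $0$ if there is none. Define
\[ \Pi[i]=|T[i..\nx(i))|_p,\qquad M[i]=|T[\pv(i)+1..i]|_p . \]
If $T[i]$ is an s-symbol, let $\Pi[i]=M[i]=T[i]$.
The pBWT consists of
\[ \Fstr[r]=\Pi[\SUR(r)],\qquad \Lstr[r]=\Pi[\SUR(r)-1],\qquad \LCPinf[r]=\lcpinf(\SUR(r-1),\SUR(r)), \]
where $\LCPinf[1]=0$, and $\Lstr[r]=\$$ if $\SUR(r)=1$.

For an encoded string $X$, define $\ext(a,X)$ as follows.
If $a$ is an s-symbol, prepend it.
If $a$ is an integer, replace the $a$-th $\infty$ of $X$, if there is one, by its position in $X$, and then prepend $\infty$.
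A p-symbol $T[i]$ occurs in $T[i+1..j]$ exactly when $\Pi[i]\le|T[i+1..j]|_p$, and then it is the $\Pi[i]$-th distinct p-symbol there. Hence
\begin{equation}\label{eq:ext}
\penc{T[i..j]}=\ext(\Pi[i],\penc{T[i+1..j]}).
\end{equation}
Applying this to two suffixes gives the following rule.

\begin{lemma}[{\cite[Lemma~3]{Iseri}}]\label{lem:rule}
Let $i+1\prec j+1$, $e=\lcpinf(i+1,j+1)$, $a=\Pi[i]$ and $b=\Pi[j]$.
\begin{enumerate}
\item If $a=b$, then $i\prec j$ and $\lcp(i,j)=\lcp(i+1,j+1)+1$.
\item Suppose $a$ or $b$ is an s-symbol. If $a=b$, then $\lcpinf(i,j)=e$. Otherwise $\lcpinf(i,j)=0$, and $i\prec j$ if and only if $a<b$.
\item Suppose both are integers. Then $j\prec i$ if and only if $b<a$ and $b\le e$. Moreover, $\lcpinf(i,j)$ is $e$ if $a=b\le e$, and $\min\{a,b,e+1\}$ otherwise.
\end{enumerate}
\end{lemma}

The \emph{rank code} of the suffix $T[i..]$ has, at text position $j$, the symbol $\infty$ if $M[j]$ is an integer larger than $|T[i..j)|_p$, and the symbol $M[j]$ otherwise.
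It replaces each finite distance by its rank among the distances to the last occurrences of p-symbols in $T[i..j)$.
This replacement is increasing, fixes $\infty$, and depends only on $\penc{T[i..j)}$.
So rank codes give the same $\prec$, $\lcp$ and $\lcpinf$ as p-encodings, with $O(\lg\sigma)$ bits per symbol.

A string $w$ has \emph{p-period} $q$ if $|w|\le q$ or $w[..|w|-q]$ p-matches $w[q+1..]$.
This depends only on $\penc{w}$ and is inherited by substrings.
The first part of the next lemma is known~\cite{Ideguchi}; see~\cite{SY} for recent uses of p-periods.

\begin{lemma}\label{lem:cover}
If $w$ has p-period $q$, then any $\sigma q$ consecutive positions of $w$ contain all its symbols.
If two substrings of $T$ with p-period $q$ overlap in at least $(\sigma+1)q$ positions, then their union has p-period $q$.
\end{lemma}
\begin{proof}
Some permutation $\varphi$ fixing the s-symbols satisfies $w[j+q]=\varphi(w[j])$.
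Each residue class modulo $q$ therefore runs around a cycle of $\varphi$, whose length is at most $\sigma$. This gives the first claim.
For the second, the first $\sigma q$ positions $j$ of the overlap contain all symbols of both substrings, and $j+q$ is still in the overlap.
So the two permutations agree on all these symbols.
Every pair $j,j+q$ in the union lies within one of the two substrings.
\end{proof}

\section{Construction algorithm}\label{sec:algorithm}

Fix $\epsilon=1/100$. If $\sigma\le n^{\epsilon}$, let
\[ \tau=\lfloor\epsilon\log_\sigma n\rfloor,\qquad \ell=\lceil n^{2\epsilon}\rceil . \]
Then $n/\tau=O(N)$, $\sigma^\tau\le n^\epsilon$ and $\ell\ge2(\sigma+1)\tau$.
A \emph{block} is a range of at most $\tau$ positions.
The tables that we precompute are indexed by a few packed blocks and small identifiers, and take $O(\sqrt n)$ time and space in total.

If $\sigma>n^\epsilon$, we call the alphabet \emph{huge} and let $\tau=1$.
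Then $N=\Theta(n)$, no tables on blocks are needed, and Subsections~\ref{sec:encode} and~\ref{sec:sort} alone sort all suffixes.
The other subsections assume $\sigma\le n^\epsilon$.

\subsection{How to encode the text}\label{sec:encode}

\begin{lemma}\label{lem:pi}
The arrays $\Pi$ and $M$ can be computed in $O(N\sqrt{\lg n})$ time and $O(N)$ words.
\end{lemma}
\begin{proof}
By symmetry we treat only $\Pi$.
We process $T$ from right to left in chunks of $\sigma$ symbols, keeping the distinct p-symbols of the processed suffix in order of first occurrence.
Let $U$ be the p-symbols of the current chunk followed by this list, so $|U|\le2\sigma$.
A stable sort gives the list for the next chunk, and the next occurrence $\nu(x)$ in $U$ of each position $x$, or $|U|+1$ if there is none.
The $\Pi$-value of position $p$ of $U$ is the number of distinct symbols in $U[p..\nu(p))$. Counting their last occurrences in that range shows that it equals
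\[ |\{x\ge p:\nu(x)\ge\nu(p)\}|-(|U|+1-\nu(p)). \]
Mergesort computes all these counts in $O(\sigma\lg^2\sigma)$ Turing machine steps.
If $\lg\sigma\le\sqrt{\lg n}$, one machine handles the whole text, in $O(n\lg^2\sigma/\lg n)=O(N\sqrt{\lg n})$ time by Lemma~\ref{lem:tm}.

Otherwise, everything but the counts takes $O(\sigma)$ time per chunk on the RAM. For the counts we use the method of~\cite{CP}.
Equal values of $\nu$ are counted directly.
Split the values into digits of $g=\lceil\sqrt{\lg n}\rceil$ bits.
For each digit, group the elements stably by their higher digits. We must count, for each element, the later elements of its group with a larger digit.
Cut each group into pieces of $2^g$ elements.
Pairs in different pieces are counted with a running histogram, at cost $O(2^g)$ per piece, which is needed only in groups with more than $2^g$ elements.
Pairs within a piece are counted by mergesort on $O(g)$-bit records, which takes $O(g^2)$ steps and hence $O(1)$ time per element.
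There are $O(\lg\sigma/\sqrt{\lg n})$ digits, so the bound follows.
\end{proof}

\begin{lemma}\label{lem:nx}
In $O(N\sqrt{\lg n})$ time and $O(N)$ words we can prepare constant-time access to $\nx$ and $\pv$.
\end{lemma}
\begin{proof}
Again we treat one direction. Cut $T$ into chunks of $B=\sigma\lceil\lg n\rceil$ symbols.
For each chunk and symbol, store the first occurrence of the symbol after the chunk. This takes $O(n/\lg n+\sigma)$ words.
For each position $i$, store $\nx(i)-i$ in binary if $\nx(i)$ is defined and in the same chunk, and a single $0$ otherwise.
These distances sum to at most $n\sigma$, so by concavity their codes have $O(n\lg\sigma)$ bits in total.
A bit vector with $\select$ delimits the codes.

If $\lg\sigma>\sqrt{\lg n}$, we build all this by scanning $T$ in $O(n)$ time.
Otherwise a Turing machine sorts the (symbol, offset) pairs of each chunk and produces the codes and the first offset of each symbol in $O(B\lg^2B)$ steps.
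The total time is $O(n\lg^2B/\lg n)=O(N\sqrt{\lg n})$, and the first offsets give the table.
\end{proof}

Given a block $[i..i+t)$, apply $\ext$ with $\Pi[i+t-1],\dots,\Pi[i]$ to the string $\infty^\sigma$.
If the step for $\Pi[i+p]$ replaces the $\rho$-th of the original $\infty$'s, we call $(p,\rho)$ a \emph{mark} of the block.
The marks depend only on $\Pi[i..i+t)$, so they can be tabulated.
Which $\infty$ a step replaces depends only on the $\infty$'s to its left. Thus~\eqref{eq:ext} gives the following facts.
The marks correspond to the last occurrences of p-symbols within the block.
For $f\ge i+t$, the symbol of mark $(p,\rho)$ occurs in $T[i+t..f)$ exactly when $\rho\le|T[i+t..f)|_p$, and then $\nx(i+p)$ is at the $\rho$-th $\infty$ of $\penc{T[i+t..f)}$.
In particular, $\nx(i+p)$ is nondecreasing in $\rho$.

\begin{lemma}\label{lem:window}
Given $d=|T[i..f)|_p$, we can update $d$ in $O(\lg\lg n)$ time when $i$ or $f$ moves by at most $\tau$ in either direction.
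\end{lemma}
\begin{proof}
Adding a block on the left increases $d$ by the number of its marks with $\rho>d$.
Removing the block $[i..i+t)$ decreases $d$ by the number of its marks with $\nx(i+p)\ge f$, which we find by binary search on $\rho$.
The right end is symmetric, with $M$ and $\pv$.
\end{proof}

\subsection{How to choose the samples}\label{sec:sample}

Call a string \emph{terminal} if it has no p-period in $[1..\tau]$, or has length at least $\ell$, or contains $\$$.
Let $\en(i)$ be the least $j$ such that $T[i..j]$ is terminal, and let $\en(i)=n$ for $i>n$.
A string with a terminal substring is terminal, so $\en$ is nondecreasing.
The \emph{signature} and the \emph{context} of position $i$ are
\[ \sig(i)=\penc{T[i..\en(i)]},\qquad \ctx(i)=\penc{T[i..\en(i+2\tau)]}. \]
Position $i$ is \emph{periodic} if $\sig(i)$ has length $\ell$ and a p-period in $[1..\tau]$.
Equivalently, $T[i..i+\ell)$ exists and has such a p-period.

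\begin{lemma}\label{lem:ctx}
\begin{enumerate}
\item If $\sig(i)$ is a prefix of $\penc{T[j..]}$, then $\sig(j)=\sig(i)$. The same holds for contexts.
\item $\ctx(i)$ determines the signatures at all positions in $[i..\min\{i+2\tau,n\}]$.
\item $\ctx(i)$ is determined by $\Pi[i]$ and $\ctx(i+1)$.
\item If $i<j\le i+\tau$ and $\sig(i)=\sig(j)$, then $i$ and $j$ are periodic.
\item There are at most $n^{8\epsilon}$ distinct contexts.
\end{enumerate}
\end{lemma}
\begin{proof}
Whether a substring is terminal can be read off the p-encoding of any string that contains it. Also, an encoding that contains $\$$ occurs at only one position.
With the monotonicity of $\en$, this gives (1) and (2).
For (3), $\ctx(i)$ is the shortest prefix of $\ext(\Pi[i],\ctx(i+1))$ whose part after the first $2\tau$ symbols is terminal, or the whole string if there is no such prefix.

In (4), the string $T[i..\en(j)]$ has p-period $j-i$, and hence so does $\sig(i)$.
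Since $\sig(i)$ occurs twice, it does not contain $\$$. Being terminal, it has length $\ell$.

For (5), the string $T[i..\en(i))$ is not terminal, so it has a p-period $q\le\tau$.
For $t\le q$, equation~\eqref{eq:ext} determines $\penc{T[i..i+t)}$ from $\Pi[i..i+t)$.
For $q<t\le\en(i)-i$, it determines $\penc{T[i..i+t)}$ from $\Pi[i..i+q)$ and
\[ \penc{T[i+q..i+t)}=\penc{T[i..i+t-q)}. \]
By induction, $\sig(i)$ is determined by $q$, $\Pi[i..i+q)$, its length and its last symbol.
So there are $O(\tau\sigma^\tau\ell(\sigma+\ell))$ signatures.
Apart from the last $2\tau$ positions, $\ctx(i)$ is determined by $\Pi[i..i+2\tau)$ and $\sig(i+2\tau)$.
The number of contexts is therefore $O(\tau n^{7\epsilon})$.
\end{proof}

By (3) and (5), the contexts are the states of a small automaton that reads $\Pi$ from right to left.
We run it $\tau$ positions at a time.
When a pair (current context, next block of $\Pi$) is first met, we compute the contexts of the block by brute force and record their identifiers in a table.
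There are at most $n^{10\epsilon}$ pairs and contexts have length $O(\ell)$, so the whole scan takes $O(N)$ time.
We keep the table entry used by each block, and count how often each entry is used.
Afterwards we know all contexts and their frequencies, and can identify any $\ctx(i)$ in constant time.
We can also list the positions whose contexts lie in a given set, in $O(N)$ time plus the size of the output.

Let $Z$ be the signature of a periodic position, let $q$ be its smallest p-period, and let $I_Z=\{i:\sig(i)=Z\}$.
A \emph{chain} is a maximal arithmetic progression with difference $q$ in $I_Z$.
Its largest element is its \emph{head} and its smallest is its \emph{tail}.
The \emph{level} of an element $i$ of a chain with head $x$ is $(x-i)/q$.

\begin{lemma}\label{lem:chains}
There are $O(n^{1-\epsilon})$ chains. In $O(N)$ time we can find all heads and tails, and prepare constant-time access to the head of any periodic position.
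\end{lemma}
\begin{proof}
Assign to a periodic position $i$ with smallest p-period $q$ the triple $(\lfloor2i/\ell\rfloor,q,i\bmod q)$.
If $i<j$ have the same triple, then $T[i..j+\ell)$ has p-period $q$ by Lemma~\ref{lem:cover}. So $i,i+q,\dots,j$ have the same signature and lie in one chain.
There are $O(n\tau^2/\ell)=O(n^{1-\epsilon})$ triples.

Whether $i$ is a head is decided by $\ctx(i)$. For $i>\tau$, whether it is a tail is decided by $\ctx(i-\tau)$.
So we can list heads and tails, and pair them by sorting on $(\sig(i),i\bmod q,i)$.
We then fill a table that maps triples to heads.
\end{proof}

Position $i$ is \emph{regular} if $i+2\tau\le n$ and no position in $[i..i+2\tau]$ is periodic.
It is \emph{exceptional} if it is neither regular nor periodic.
Given a total order on signatures, a regular position $i$ is \emph{selected} if the smallest of $\sig(i),\dots,\sig(i+\tau)$ is the first or the last.
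This is the selection rule of~\cite{KK19}, applied to signatures.
The set $S$ of \emph{samples} consists of the selected positions, the exceptional positions and the heads.

\begin{lemma}\label{lem:samples}
In $O(N)$ time we can choose the order and compute $S$ so that $|S|=O(N)$ and membership of $i$ in $S$ depends only on $\ctx(i)$.
Moreover, every nonperiodic $i$ has an \emph{offset} $\off(i)\in[0..\tau)$, depending only on $\ctx(i)$, such that $i+\off(i)$ is a nonperiodic sample.
\end{lemma}
\begin{proof}
Membership depends only on the context by Lemma~\ref{lem:ctx}(2).
Exceptional positions get offset $0$.
For regular $i$, let $j$ be the leftmost position with the smallest signature in $[i..i+2\tau)$, and let $\off(i)=(j-i)\bmod\tau$.
Then $s=i+\off(i)$ is $j$ or $j-\tau$, and $[s..s+\tau]\subseteq[i..i+2\tau)$.
So $s$ is nonperiodic, and it is selected if it is regular.

Let $i\le n-2\tau$ be exceptional, and let $y$ be the first periodic position after it, with smallest p-period $q$.
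If $y$ were not a tail, then $T[y-q..y+\ell)$ would have p-period $q$ and $y-1$ would be periodic.
So $y$ is a tail, and there are $O(\tau n^{1-\epsilon})$ exceptional positions.

For regular $i$, the signatures $\sig(i),\dots,\sig(i+\tau)$ are distinct by Lemma~\ref{lem:ctx}(4).
A uniformly random order thus selects at most $2n/(\tau+1)$ positions in expectation.
We fix the order from the smallest signature upwards, each time making the choice that minimizes the conditional expectation.
A regular position is already decided if one of its $\tau+1$ signatures has been fixed. Otherwise it is selected with probability $2/(\tau+1)$.
So each conditional expectation is a sum over contexts, weighted by frequency, and the whole procedure takes $O(\tau n^{24\epsilon})$ time.
\end{proof}

\subsection{How to sort the samples}\label{sec:sort}

For a huge alphabet, let $S=[1..n]$ and let all contexts be empty.
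In either case $r(i)=i+|\ctx(i)|$ is nondecreasing. Also, if $i\in S$ and $\ctx(i)$ is a prefix of $\penc{T[j..]}$, then $j$ is a sample with the same context.

\begin{lemma}\label{lem:sort}
We can sort $S$ by $\prec$, with the $\lcp$- and $\lcpinf$-values of neighbors, in $O(N\sqrt{\lg n})$ time and $O(N)$ words.
\end{lemma}
\begin{proof}
Samples with different contexts are compared through their contexts, which we sort directly.
For a sample $i$, cut the part of its rank code from text position $r(i)$ on into \emph{letters} of $\tau$ symbols, padding the last one.
The letter that starts at text position $f$ is obtained in constant time from $M[f..f+\tau)$ and $d=|T[i..f)|_p$.
For each context we build the trie of these strings of letters.
As in McCreight's algorithm and its parameterized versions~\cite{McCreight,CH}, we insert the samples from left to right and reuse the match found for the previous one.

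\emph{Representation.}
A trie node is \emph{owned} by the first sample whose path contains it, and is named by its owner and its depth.
When $i$ is inserted, let $\dep(i)$ be the depth of the last existing node on its path. The owner of that node is the \emph{parent} of $i$.
The first sample of a context has no parent and has $\dep(i)=-1$.
Values of $\dep$ increase from parent to child.
The node at depth $t$ on the path of $j$ is owned by the lowest ancestor $o$ of $j$ with $\dep(o)<t$, so Lemma~\ref{lem:wa} finds it (we join the trees by a dummy root).
A dictionary maps the parent of $i$, $\dep(i)$ and the next letter of $i$ to $i$.

\emph{Walking.}
Suppose we are at a node $(o,t)$ on the path of $i$. We know $d=|T[i..f)|_p$ for the \emph{frontier} $f=r(i)+t\tau$.
The same $d$ is valid for $o$, so we can compute the next letters of both.
If they agree, we go to $(o,t+1)$.
Otherwise the dictionary either gives the owner of the next node or shows that there is none, in which case we record $i$ and stop.
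Two samples never share a letter containing $\$$, so the walk stops within the text.
Each step takes $O(\sqrt{\lg n})$ time.

\emph{Starting.}
Let $i$ be the previous sample and $f$ its final frontier, with $f=r(i)$ if it has no parent. Let $i'$ be the next sample.
If $f\le r(i')$, we start at the root of the trie of $i'$, or create that trie.
Otherwise $i$ has a parent $j<i$, and $T[i..f)$ p-matches the substring starting at $j$.
So $T[i'..f)$ p-matches the substring starting at $j'=j+i'-i<i'$.
This match covers $\ctx(i')$, so $j'$ is an already inserted sample with the same context.
It shares at least $t=\lfloor(f-r(i'))/\tau\rfloor$ letters with $i'$, and we start at depth $t$ on its path.

\emph{Analysis.}
Each step of a walk advances the frontier by $\tau$, and between two samples the frontier retreats by less than $\tau$.
So there are $O(n/\tau+|S|)=O(N)$ steps.
The ends of the window $[i..f)$ travel a total distance of $O(n+\tau|S|)$, so $O(N)$ uses of Lemma~\ref{lem:window} maintain $d$.

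When a walk stops, we also record $d$ and the next letter of the parent.
Radix sorting these records gives the compacted tries with ordered children, and a traversal gives the sorted list.
For two neighbors, $\lcp$ and $\lcpinf$ follow from the depth and the value $d$ at their branching node and from their two next letters.
\end{proof}

\subsection{How to extend a sorted list}\label{sec:extend}

To avoid boundary cases, we let $T[i]=\Pi[i]$ be a new s-symbol for $i\le0$. We replace it by $\$$ in $\Lstr$ at the end.

Consider positions $x_1\prec\dots\prec x_m$.
\emph{Item} $y$ is a record that holds $a_y=\Pi[x_y-1]$, the value $H[y]=\lcpinf(x_{y-1},x_y)$, with $H[1]=0$, and some payload.
It need not hold $x_y$.
An \emph{extension step} rearranges the items into the order of the positions $x_y-1$ and computes their new $H$-values.

\begin{lemma}\label{lem:step}
On records of $\beta\ge\lg\sigma$ bits, a multitape Turing machine performs an extension step in $O(m\beta\lg\sigma)$ steps on $O(m\beta)$ cells.
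On the RAM, with records of $O(1)$ words, it takes $O(m+\sigma)$ time and words.
\end{lemma}
\begin{proof}
\emph{Items with equal symbols.}
Let $G[y]=\lcpinf(x_{y'},x_y)$ for the last $y'<y$ with $a_{y'}=a_y$, and $G[y]=0$ if there is none.
We radix sort the items stably by $a_y$, one bit at a time from the least significant.
Each item carries its $\lcpinf$-value with the previous item that agrees on the bits seen so far, or $0$. Initially this is $H[y]$.
In a pass, the new value of an item is the minimum of the old values after the previous item with the same current bit, up to and including its own. Two running minima compute it.
At the end the values are $G$.

By Lemma~\ref{lem:rule}, the items with s-symbols come first in the new list, in the order just computed, and with $G$ as their new $H$-values.
We undo the passes, using the recorded bit sequences, to bring $G$ back to the original order.
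It remains to treat the items whose $a_y$ is an integer.

\emph{The new order.}
For $a\ge1$ define
\[ \slot(y,a)=\max\{z\le y:H[z]<a\}, \]
which is nondecreasing in both arguments.
We claim that the new order is the lexicographic order of the triples $(\slot(y,a_y),a_y,y)$.
Let $y<y'$, $a=a_y$, $b=a_{y'}$ and $e=\min H[y+1..y']$.
If $b>e$, then $\slot(y',b)>y\ge\slot(y,a)$, so the triples keep the old order.
If $b\le e$, then $\slot(y',b)=\slot(y,b)$, so the triples reverse the old order exactly when $b<a$.
Both cases agree with Lemma~\ref{lem:rule}.

\emph{Sorting with a stack.}
Let $a_y^{(j)}$ be $a_y$ rounded up to a multiple of $2^j$.
The sequence $W_j$ has one \emph{section} for each $z=1,\dots,m$.
Section $z$ is a separator that holds $H[z]$, followed by the items with $\slot(y,a_y^{(j)})=z$, sorted by $(a_y^{(j)},y)$.
All $H$-values are below $\sigma$, so $W_{\lg\sigma}$ is the old list with separators. The sequence $W_0$ has the new order.

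To turn $W_j$ into $W_{j-1}$, we read and write from right to left.
The \emph{value} of a separator is $H[z]$, and that of an item is $a_y^{(j)}$. The \emph{target} of an item is $a_y^{(j-1)}$.
On reading a record of value $v$, we do two things.
\begin{enumerate}
\item Pop and write all items whose targets exceed $v$, larger targets first. Items with equal targets are written in the order in which they were pushed, using a spare tape.
\item If the record is an item with target $v-2^{j-1}$, push it. Otherwise write it.
\end{enumerate}
Targets on the stack are odd multiples of $2^{j-1}$. At a push, $v$ is a multiple of $2^j$ and no remaining target exceeds it. So the stack stays sorted by target.

Take a pushed item $y$ with target $u$, read in section $z_0$.
We have $\slot(y,u)=\slot(z_0,u)$, because $H\ge a_y^{(j)}>u$ on $[z_0+1..y]$.
All items in a section $z$ have values above $H[z]$. So $y$ stays on the stack through every section with $H[z]\ge u$.
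In the first section read with $H[z]<u$, which is $\slot(y,u)$, it is written just before the first record of value below $u$ is processed.
Within a section, values are read in nonincreasing order, and every item is pushed at a value above its target. So items are written in nonincreasing order of target.
Items with equal targets have equal values. They are therefore read, and also written, in decreasing order of $y$.
Thus the output is $W_{j-1}$. Each of the $\lg\sigma$ passes takes $O(m\beta)$ steps.

\emph{The new $H$-values.}
The first item of $W_0$ gets $0$.
Let $y$ and $y'$ be consecutive items of $W_0$, with symbols $a$ and $b$, in sections $z\le z'$. Let $e=\lcpinf(x_y,x_{y'})$.
The condition $a=b\le e$ is equivalent to $(z,a)=(z',b)$, and then the new value is $e=G[y']$.
Otherwise it is $\min\{a,b,e+1\}$.
Let $e'=\min H[z+1..z']$, or $\infty$ if $z=z'$.
The suffix $x_y$ shares at least $a$ $\infty$'s with $x_z$ unless $y=z$, and likewise $x_{y'}$ shares at least $b$ with $x_{z'}$.
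So $e$ and $e'$ are equal whenever one of them is below $\min\{a,b\}$, and the new value is $\min\{a,b,e'+1\}$.
Since $e'$ is the minimum of the separators between the two items, one more scan suffices.

On the RAM, we find the slots in decreasing order of $a$ by interval union-find, radix sort the triples, and get the new $H$-values from range minima and Lemma~\ref{lem:rule}.
\end{proof}

For $t\in[0..\tau)$, let $O_t$ list the nonperiodic positions $i$ with $\off(i)=t$ in the order $\prec$.
The record of $i$ consists of $\Pi[i]$, $\Pi[i-1]$ and the $\lcpinf$-value of $i$ with its predecessor in $O_t$.
The lists take $O(n\lg\sigma)$ bits in total.

\begin{lemma}\label{lem:lists}
All lists $O_t$ can be computed in $O(N\sqrt{\lg n})$ time and $O(N)$ words.
\end{lemma}
\begin{proof}
The positions of $O_t$ belong to $S-t=\{s-t:s\in S\}$, whose sorted list results from $t$ extension steps on that of $S$.
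We group the steps into rounds of $k=\max\{1,\lfloor\sqrt{\lg n}/\lg\sigma\rfloor\}$ steps.
There are $O(\sqrt{\lg n})$ rounds, so it suffices to do a round in $O(N)$ time.
A round starts from the sorted list of some $S-t$, with explicit positions and $H$-values.
If $\lg\sigma>\sqrt{\lg n}$, we extract $O_t$ by a scan and apply the RAM version of Lemma~\ref{lem:step}.

Otherwise, we give position $x$ a payload that consists of $\Pi[x-k..x]$ and $k$ flags.
For $0\le u<k$, flag $u$ tells whether $x-u$ belongs to $O_{t+u}$.
By Lemma~\ref{lem:ctx}(3), one table lookup on $\ctx(x)$, $\Pi[x-k..x)$ and $t$ gives all flags. They are zero if $x\le0$.
Without the positions, the records have $O(\sqrt{\lg n})$ bits.
For $u=0,\dots,k-1$, a Turing machine outputs $O_{t+u}$ by scanning for flag $u$ with a running minimum of $H$, and then performs an extension step.
This takes $O(k|S|\sqrt{\lg n}\lg\sigma)=O(N\lg n)$ steps, and so $O(N)$ time.

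It remains to restore the positions.
Items with equal payloads have equal symbols in every step, so they keep their relative order by Lemma~\ref{lem:rule}(1).
We sort the initial and the final list stably by payload and match them entry by entry.
There are $2^{O(\sqrt{\lg n})}$ possible payloads, so this takes $O(N)$ time.
\end{proof}

\subsection{How to handle periodic positions}\label{sec:periodic}

Fix the signature $Z$ of a periodic position, with smallest p-period $q$.
The set $I_Z$ is an interval of the order $\prec$.
A chain with head $x$ is \emph{low} if $\penc{T[x+q..]}<Z$, and \emph{high} otherwise. Comparing $\sig(x+q)$ with $Z$ decides which.
The \emph{rows} $A_t$ and $B_t$ consist of the elements of level $t$ in the low and the high chains, respectively, each listed in the order of their heads.

\begin{lemma}\label{lem:rows}
The string $\Pi[i..i+q)$ is the same for all $i\in I_Z$. For distinct $i,j\in I_Z$, shifting both by $q$ preserves their order and their $\lcpinf$-value, and decreases their $\lcp$-value by $q$.
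The sorted list of $I_Z$ is $A_0A_1A_2\cdots B_2B_1B_0$.
Two elements of one row have the same $\lcpinf$-value as their heads. For elements of different rows this value is the number $d_Z$ of $\infty$'s in $Z$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cover}, all symbols of $T[i..i+q)$ occur again in $T[i+q..i+\ell)$.
So $Z$ determines $\Pi[i..i+q)$, and Lemma~\ref{lem:rule}(1) gives the claims on order and $\lcp$.
The common prefix of $i$ and $j$ has length at least $\ell$, and loses no p-symbol when its first $q$ positions are dropped. This gives the claim on $\lcpinf$.
Repeated shifting now settles two elements of equal level by reducing them to their heads.

For a head $x$, the string $\penc{T[x+q..]}$ starts with $Z[..\ell-q]$, which has $d_Z$ $\infty$'s, but not with $Z$.
So if $x$ is a low head and $y$ a high head, then $x+q\prec y+q$ and $\lcpinf(x+q,y+q)=d_Z$. The same then holds for $x$ and $y$.
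Finally, let $i$ have level $t$ and head $x$, and let $j$ have a larger level.
Shifting $t+1$ times compares $x+q$ with an element of $I_Z$.
Hence $i\prec j$ exactly when the chain of $x$ is low, and $\lcpinf(i,j)=d_Z$.
\end{proof}

\begin{lemma}\label{lem:periodic}
The parts of $\Fstr$, $\Lstr$ and $\LCPinf$ that belong to the sets $I_Z$, except the first $\LCPinf$-entry of each, can be computed in $O(N)$ time in total.
Within this time we can also prepare to return the element of $I_Z$ of any given rank in $O(\lg n)$ time.
\end{lemma}
\begin{proof}
Suppose $I_Z$ has $c$ chains. Heads are samples, so we know their order and their $\lcpinf$-values.
On $I_Z$ the array $\Fstr$ is constant. So is $\Lstr$, except at the tails, since $i-q\in I_Z$ for every other element $i$.

We write the $\LCPinf$-values of $A_0,A_1,\dots$ in turn. The rows $B_t$ are written in the same way from the right.
A row differs from the previous one only when some chains end.
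Deleting a chain from a row replaces two adjacent values by their minimum, or removes one value at an end; the first value of a row is always $d_Z$.
We keep the surviving chains in a balanced search tree with subtree sizes, made persistent by path copying.
It locates each deletion, and so also the rank of each tail, where we correct $\Lstr$.
A row with $h$ deletions is copied from the previous row in $O(h)$ packed pieces.
A stretch of identical rows is written by repeated doubling.
There are $O(c)$ stretches, so the time is $O(c\lg n+|I_Z|\lg\sigma/\lg n)$. By Lemma~\ref{lem:chains} this sums to $O(N)$.

For each stretch we keep its first rank, its first level and its version of the tree.
Given a rank, a binary search finds the stretch, a division gives the level and the index in the row, and the tree gives the head.
\end{proof}

\subsection{Assembling the arrays and analysis}\label{sec:analysis}

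The \emph{key} of position $i$ is $\sig(i)$ if $i$ is periodic, and $\ctx(i)$ otherwise.
By Lemma~\ref{lem:ctx}(1) and (2), every suffix whose encoding starts with a key has that key, and no key is a proper prefix of another.

\begin{lemma}\label{lem:build}
$\Fstr$, $\Lstr$ and $\LCPinf$ can be computed in $O(N\sqrt{\lg n})$ time and $O(N)$ words.
\end{lemma}
\begin{proof}
For a huge alphabet, we read the arrays off the results of Lemmas~\ref{lem:pi} and~\ref{lem:sort}.
Otherwise, the positions with a given key form an interval of the order $\prec$, whose size we know. These intervals are ordered like the keys.
We go through the at most $n^{8\epsilon}$ keys in lexicographic order.
The interval of a periodic key is supplied by Lemma~\ref{lem:periodic}.
All positions with a given nonperiodic key have the same offset $t$, so their records are the next unread records of $O_t$, and we copy them.
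The first $\LCPinf$-entry of each interval is the number of $\infty$'s in the common prefix of its key and the previous key.
This takes $O(N)$ time, in addition to Lemmas~\ref{lem:pi}, \ref{lem:nx}, \ref{lem:chains}, \ref{lem:samples}, \ref{lem:sort}, \ref{lem:lists} and~\ref{lem:periodic}.
\end{proof}

\section{Compact index for p-matching}\label{sec:index}

We keep the structures built above. We add a bit vector with $\rank$ that maps samples to their places in the sorted list of $S$, and range minimum structures on the $\lcp$- and $\lcpinf$-values of that list.
Both values are then available in constant time for any two samples.

\begin{lemma}\label{lem:lce}
For any $i\ne j$ we can compute $\lcp(i,j)$ in constant time.
\end{lemma}
\begin{proof}
For a huge alphabet all positions are samples, so assume $\sigma\le n^\epsilon$.
If the keys of $i$ and $j$ differ, the answer is in a table indexed by pairs of keys.

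Suppose they have the same periodic key. We obtain their levels $t\le t'$ from Lemma~\ref{lem:chains} and shift using Lemma~\ref{lem:rows}.
If $t=t'$, a shift by $tq$ leads to two heads, which are samples.
Otherwise a shift by $(t+1)q$ leads to two positions with different keys.

Suppose they have the same nonperiodic key, with offset $t$.
We get $\lambda=\lcp(i+t,j+t)$ and $e=\lcpinf(i+t,j+t)$ from the samples. Since substrings inherit p-matches, $\lcp(i,j)\le t+\lambda$.
The two encodings agree on their first $t$ symbols, which lie within the key.
Their next $\lambda$ symbols arise from the same string $\penc{T[i+t..i+t+\lambda)}$, by replacing the $\infty$'s named by the marks with $\rho\le e$ of the blocks $[i..i+t)$ and $[j..j+t)$, respectively.
A table lookup on the two blocks of $\Pi$ and $e$ compares these sets of marks.
If they coincide, the answer is $t+\lambda$.
Otherwise take a mark $(p,\rho)$ with the least $\rho$ that belongs to only one of them, say that of $i$.
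The first mismatch is at the $\rho$-th $\infty$, so the answer is $\nx(i+p)-i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Lemma~\ref{lem:build} gives the arrays and Lemma~\ref{lem:lce} the p-LCE queries.
We build wavelet trees on $\Fstr$, $\Lstr$ and $\LCPinf$ within the same bounds.

For counting we use the backward search of Iseri et al.~\cite[Section~4]{Iseri}.
It computes the rank interval of the suffixes that start with a p-match of $cw$ from the interval for $w$, given $|w|_p$ and the $\Pi$-value of the first position of $cw$.
It makes a constant number of queries on the three arrays: access, $\rank$, $\select$, the previous or next entry below or above a threshold, and the number of entries above a threshold in a range.
A wavelet tree answers each of them in $O(\lg\sigma)$ time.
The values needed for the pattern are computed in $O(m\lg\sigma)$ time, with a balanced tree on the first occurrences of its p-symbols.

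For locating we compute $\SUR(r)$ for each $r$ in the interval. For a huge alphabet it is stored.
Otherwise a binary search finds the key of rank $r$. If the key is periodic, we use Lemma~\ref{lem:periodic}.
If not, it has an offset $t<\tau$.
By Lemma~\ref{lem:rule}(1), the map $r\mapsto\select_c(\Lstr,\rank_c(\Fstr,r))$ with $c=\Fstr[r]$ takes the rank of a position $i<n$ to that of $i+1$.
Applying it $t$ times gives the rank of the nonperiodic sample $\SUR(r)+t$.
All positions with the key of this sample are samples, so they are consecutive in the sorted list of $S$, and one stored pointer per key lets us read off the position.
The time per occurrence is $O(\tau\lg\sigma+\lg n)=O(\lg n)$.
\end{proof}

\section{A reduction from counting inversions}\label{sec:inv}

\begin{proof}[Proof of Theorem~\ref{theo:inv}]
Let $s=\sigma-1$. Write the values of the permutation, which are $0,\dots,m-1$, in base $s$ with $\lceil\log_s m\rceil$ digits.
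For each digit, group the elements stably by their higher digits.
Every inversion appears exactly once as an inversion of the current digits within a group.
All groups but the last have sizes divisible by $s$, and we pad the last with the largest digit.
Cut the groups into pieces of length $s$.
Inversions between different pieces of a group are counted with a running histogram in $O(s)$ time per piece.
Counting sort turns each piece into a permutation of $[1..s]$ with the same inversions.
In $O(m\log_s m)$ time, we are left with finding the total number $V$ of inversions in permutations $P_1,\dots,P_z$ of $[1..s]$, where $zs=\Theta(m\log_s m)$.

Treat $1,\dots,s$ as p-symbols, let $J=1\,2\cdots s$, and put
\[ T=J\,P_1\,J\,P_2\cdots J\,P_z\,J\,\$ . \]
Consider two consecutive permutations $X$ and $Y$ in $T$.
The $\Pi$-value of a symbol $a$ of $X$ is one plus the number of symbols that follow $a$ in $X$ or precede it in $Y$.
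So a pair of symbols contributes $2$ to the sum of $\Pi$ over $X$ if it has the same order in $X$ and $Y$, and $1$ otherwise.
If $\{X,Y\}=\{J,P_i\}$, this sum is $s^2$ minus the number of inversions of $P_i$.
The last copy of $J$ contributes $s(s+1)/2$.
Since $\Lstr$ is a rearrangement of $\Pi$, its integer entries sum to
\[ 2zs^2-2V+s(s+1)/2, \]
which determines $V$.

Finally, $n\lg\sigma=\Theta(m\lg m)$ and $\lg n=\Theta(\lg m)$, so $n\lg\sigma/\sqrt{\lg n}=\Theta(m\sqrt{\lg m})$.
When $\lg\sigma=\omega(\sqrt{\lg n})$, the $O(n)$ time of the reduction is $o(m\sqrt{\lg m})$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} S.~Alstrup and J.~Holm. Improved algorithms for finding level ancestors in dynamic trees. ICALP 2000.
\bibitem{AT} A.~Andersson and M.~Thorup. Dynamic ordered sets with exponential search trees. \emph{J.~ACM} 54(3), 2007.
\bibitem{BGKS} M.~Babenko, P.~Gawrychowski, T.~Kociumaka and T.~Starikovskaya. Wavelet trees meet suffix trees. SODA 2015.
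\bibitem{Baker} B.~S.~Baker. A theory of parameterized pattern matching: algorithms and applications. STOC 1993.
\bibitem{Belazzougui} D.~Belazzougui. Linear time construction of compressed text indices in compact space. STOC 2014.
\bibitem{BF} M.~A.~Bender and M.~Farach-Colton. The LCA problem revisited. LATIN 2000.
\bibitem{CP} T.~M.~Chan and M.~P\u{a}tra\c{s}cu. Counting inversions, offline orthogonal range counting, and related problems. SODA 2010.
\bibitem{CH} R.~Cole and R.~Hariharan. Faster suffix tree construction with missing suffix links. \emph{SIAM J.~Comput.} 33(1), 2003.
\bibitem{Fujisato} N.~Fujisato, Y.~Nakashima, S.~Inenaga, H.~Bannai and M.~Takeda. Direct linear time construction of parameterized suffix and LCP arrays for constant alphabets. SPIRE 2019.
\bibitem{GT} H.~N.~Gabow and R.~E.~Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{J.~Comput.\ Syst.\ Sci.} 30(2), 1985.
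\bibitem{GST17} A.~Ganguly, R.~Shah and S.~V.~Thankachan. pBWT: Achieving succinct data structures for parameterized pattern matching and related problems. SODA 2017.
\bibitem{GST22} A.~Ganguly, R.~Shah and S.~V.~Thankachan. Fully functional parameterized suffix trees in compact space. ICALP 2022.
\bibitem{Hashimoto} D.~Hashimoto, D.~Hendrian, D.~K\"oppl, R.~Yoshinaka and A.~Shinohara. Computing the parameterized Burrows--Wheeler transform online. SPIRE 2022.
\bibitem{HPV} J.~Hopcroft, W.~Paul and L.~Valiant. On time versus space and related problems. FOCS 1975.
\bibitem{Ideguchi} H.~Ideguchi, D.~Hendrian, R.~Yoshinaka and A.~Shinohara. Efficient parameterized pattern matching in sublinear space. SPIRE 2023.
\bibitem{Iseri} K.~Iseri, T.~I, D.~Hendrian, D.~K\"oppl, R.~Yoshinaka and A.~Shinohara. Breaking a barrier in constructing compact indexes for parameterized pattern matching. ICALP 2024. Numbering refers to the 2023 version, arXiv:2308.05977.
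\bibitem{KK19} D.~Kempa and T.~Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019; arXiv:1904.04228.
\bibitem{KK26} D.~Kempa and T.~Kociumaka. Constant-time inverse suffix array queries in compact space and sublinear-time construction of suffix array indexes. arXiv:2608.19123, 2026.
\bibitem{KimCho} S.-H.~Kim and H.-G.~Cho. Simpler FM-index for parameterized string matching. \emph{Inf.\ Process.\ Lett.} 165, 2021.
\bibitem{KL} T.~Kopelowitz and M.~Lewenstein. Dynamic weighted ancestors. SODA 2007.
\bibitem{Kosaraju} S.~R.~Kosaraju. Faster algorithms for the construction of parameterized suffix trees. FOCS 1995.
\bibitem{McCreight} E.~M.~McCreight. A space-economical suffix tree construction algorithm. \emph{J.~ACM} 23(2), 1976.
\bibitem{MNN} J.~I.~Munro, G.~Navarro and Y.~Nekrich. Space-efficient construction of compressed indexes in deterministic linear time. SODA 2017.
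\bibitem{MNV} J.~I.~Munro, Y.~Nekrich and J.~S.~Vitter. Fast construction of wavelet trees. \emph{Theor.\ Comput.\ Sci.} 638, 2016.
\bibitem{SY} A.~Shinohara and R.~Yoshinaka. Perfect decompositions for small-space parameterized pattern matching. arXiv:2612.15136, 2026.
\end{thebibliography}

\end{document}
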